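\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbE}{\mathbb{E}}
\providecommand{\Isom}{\mathop{\rm Isom}\nolimits}

\begin{document}

\title[Almost transitive renormings and Hilbert space]{An isomorphic characterization of Hilbert space by almost transitive renormings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real or complex Banach space is isomorphic to a Hilbert space if and only if every separable quotient of a subspace of it admits an equivalent almost transitive norm. Convex transitive norms give the same characterization. This solves, for quotients of subspaces, a problem which Dilworth and Randrianantoanina posed for subspaces in connection with the Banach-Mazur rotation problem.

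The proof rests on three results. A convex transitive space which is not isomorphic to a Hilbert space contains the direct sum of two infinite-dimensional subspaces, one of which is not isomorphic to a Hilbert space. Every space with an unconditional basis other than $\ell_2$ has a quotient of a subspace with no convex transitive renorming. Finally, if $W$ is not isomorphic to a Hilbert space, then $\ell_2\oplus W$ has an asymptotically Hilbertian quotient of a subspace which is not isomorphic to a Hilbert space.
\end{abstract}
\maketitle

\section{Introduction}

A norm on a Banach space is \emph{transitive} if the group of linear surjective isometries has only one orbit on the unit sphere. It is \emph{almost transitive} if every such orbit is dense in the sphere, and \emph{convex transitive} if the closed convex hull of every such orbit is the unit ball. The isomorphic part of the Banach-Mazur rotation problem \cite{Banach} asks whether a separable Banach space with a transitive norm must be \emph{Hilbertian}, that is, isomorphic to a Hilbert space. The problem is open, and we refer to the surveys \cite{BGRP02,CFR} for its history.

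Almost transitivity alone is far from forcing a space to be Hilbertian. It holds in $L_p[0,1]$ for $1\le p<\infty$, and by a theorem of Lusky \cite{L79} each separable space is a complemented subspace of a separable almost transitive one. It took a long time to find any super-reflexive space without an almost transitive renorming. The question was raised in 1993 by Deville, Godefroy and Zizler \cite{DGZ}, and the first example, a hereditarily indecomposable space, was given in 2013 by Ferenczi and Rosendal \cite{FR}. Dilworth and Randrianantoanina \cite{DR} then showed that every infinite-dimensional subspace of a quotient of $\ell_p$, $1<p<\infty$, $p\ne2$, is an example. Recently Wu \cite[Theorems 6.3 and 6.5]{Wu} excluded almost transitive norms on the asymptotically Hilbertian spaces which are not Hilbertian, and on the infinite-dimensional spaces whose operators commute modulo the strictly singular operators.

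Each of these results concerns a particular class of spaces. Dilworth and Randrianantoanina asked whether some obstruction is present inside every non-Hilbertian space.

\begin{prob}[{\cite[Problem 1.1]{DR}}]\label{prob}
Must a Banach space be Hilbertian if all of its subspaces admit equivalent almost transitive norms?
\end{prob}

They gave a positive answer for subspaces of commutative and non-commutative $L_p$-spaces, $2<p<\infty$, and for subspaces of the reflexive Schatten classes. Our main result gives a positive answer for all Banach spaces once quotients are allowed along with subspaces. By a \emph{subquotient} of $X$ we mean a space isomorphic to a quotient of a subspace of $X$, or equivalently to a subspace of a quotient of $X$.

\begin{theorem}\label{main}
For a real or complex Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is isomorphic to a Hilbert space.
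\item[(ii)] Every separable subquotient of $X$ admits an equivalent transitive norm.
\item[(iii)] Every separable subquotient of $X$ admits an equivalent almost transitive norm.
\item[(iv)] Every separable subquotient of $X$ admits an equivalent convex transitive norm.
\end{enumerate}
\end{theorem}

We assume no uniform bound on the equivalence constants, and nothing about the reflexivity of $X$ or the existence of a basis. The theorem may be compared with that of Mankiewicz and Tomczak-Jaegermann \cite{MT}, by which $X$ is Hilbertian if all separable subquotients of $\ell_2(X)$ have Schauder bases. In Theorem~\ref{main} only subquotients of $X$ itself are used. Quotients do enter two of our constructions, and we do not settle Problem~\ref{prob} in its original form.

The proof has three parts. In Section~\ref{sec:sums} we show that a non-Hilbertian convex transitive space contains a direct sum $X_0\oplus X_1$ with $X_0$ infinite-dimensional and $X_1$ non-Hilbertian (Theorem~\ref{split}). In particular no real or complex hereditarily indecomposable space has a convex transitive renorming (Corollary~\ref{HI}). For almost transitive norms on complex spaces this corollary is contained in \cite{Wu}. Our use of the essential spectrum of an isometry follows R\"abiger and Ricker \cite{RR} and Ferenczi and Rosendal \cite{FR}.

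In Section~\ref{sec:unc} we prove Theorem~\ref{main} for spaces with an unconditional basis (Theorem~\ref{unc}). We use spaces with an unconditional decomposition into two-dimensional subspaces, in the manner of Komorowski and Tomczak-Jaegermann \cite{KT}, cf.\ \cite{JLS}. Their method controls the diagonal of an operator. Here we must also prevent operators from moving one part of the space to another, and we do this by giving each part its own cross ratio.

By Gowers' dichotomy \cite{G}, these two parts reduce the theorem to spaces which contain $\ell_2\oplus W$ with $W$ non-Hilbertian. In Section~\ref{sec:l2} we show, by real interpolation with a parameter close to the Hilbertian end, that every such space has an asymptotically Hilbertian subquotient which is not Hilbertian (Theorem~\ref{asH}).

\section{Convex transitivity and direct sums}\label{sec:sums}

Throughout the paper $\bbK$ is the real or complex field and subspaces are closed. We write $\Isom(X)$ for the group of linear surjective isometries of $X$. For a finite-dimensional space $E$ we denote by $d(E)$ its Banach-Mazur distance to the Euclidean space of the same dimension. A Banach space is Hilbertian if and only if $d(E)$ is bounded over its finite-dimensional subspaces $E$. Hence a non-Hilbertian space has a separable non-Hilbertian subspace. Note also that a subquotient of a subquotient of $X$ is a subquotient of $X$.

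We will use the following theorem of Cabello S\'anchez \cite{CS98} and of Becerra Guerrero and Rodr\'iguez-Palacios \cite{BGRP99}, see also \cite[Theorem 6.8 and Corollary 6.9]{BGRP02}.

\begin{theorem}\label{known}
A convex transitive Banach space which is Asplund or has the Radon-Nikod\'ym property is super-reflexive and almost transitive.
\end{theorem}

Both of our constructions will violate the conclusion of the next lemma. It is a known consequence of the decomposition theory of Jacobs, de Leeuw and Glicksberg, cf.\ \cite{dLG,FR,Wu}, and it has a short direct proof.

\begin{lemma}\label{escape}
Let $Z$ be an infinite-dimensional reflexive space which admits an equivalent convex transitive norm. Then there is $K\ge1$ with the following property. For every finite-dimensional $F\subset Z$, every finite rank operator $P$ on $Z$ and every $\e>0$, there is an automorphism $g$ of $Z$ with $\|g\|,\|g^{-1}\|\le K$ and $\|Pg|_F\|<\e$.
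\end{lemma}

\begin{proof}
By Theorem~\ref{known} the equivalent norm is almost transitive. Let $G$ be its isometry group and let $K=\sup_{g\in G}\|g\|$. The closure $\mathcal S$ of $G$ in the weak operator topology is compact and is closed under composition. For $x\in Z$ the set $\mathcal Sx$ is weakly compact and contains the whole sphere through $x$ of the equivalent norm, so it contains $0$.

Given a basis $x_1,\dots,x_n$ of $F$, we can therefore choose $T_1,\dots,T_n\in\mathcal S$ successively so that $T_j\cdots T_1x_j=0$. Then $T_n\cdots T_1\in\mathcal S$ vanishes on $F$, and any $g\in G$ close enough to it in the weak operator topology will do.
\end{proof}

A space is \emph{asymptotically Hilbertian} if there is $C$ such that for every $m$ it has a finite-codimensional subspace all of whose $m$-dimensional subspaces $E$ satisfy $d(E)\le C$. Such spaces are reflexive \cite[Chapter 14]{P}.

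\begin{cor}[{\cite[Theorem 6.5]{Wu}}]\label{wu}
An asymptotically Hilbertian space which admits an equivalent convex transitive norm is Hilbertian.
\end{cor}

\begin{proof}
We may assume that the space is infinite-dimensional. Let $F$ be an $m$-dimensional subspace. Apply Lemma~\ref{escape} with $\e=1/(2K)$ and with a projection $P$ whose kernel is the subspace in the definition above. Then $(I-P)g$ embeds $F$ in $\ker P$ with distortion at most $3K^2$, so $d(F)\le3K^2C$.
\end{proof}

We say that $X$ \emph{splits} if it contains a topological direct sum $X_0\oplus X_1$ in which $X_0$ is infinite-dimensional and $X_1$ is non-Hilbertian.

\begin{lemma}\label{spectral}
Suppose that $X$ is non-Hilbertian and does not split. Then for every $g\in\Isom(X)$ there is $t\in\bbR$ such that $g+g^{-1}-tI$ is compact.
\end{lemma}

\begin{proof}
Let $g$ act on the complexification of the real space underlying $X$. The map $f\mapsto\sum_n\hat f(n)g^n$ is a bounded homomorphism on the Wiener algebra of the unit circle. The functions which it sends to compact operators form a closed ideal $J$. Let $\Sigma$ be the set of common zeros of $J$.

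Suppose first that there is $t\in\bbR$ with $z+\bar z=t$ on $\Sigma$. Then $\Sigma$ is finite, so it is a set of spectral synthesis \cite[Theorem 7.2.4]{R}. Hence $z+\bar z-t\in J$, which is the conclusion.

Otherwise $\Sigma$ has two points with different real parts $t_1,t_2$, and we show that $X$ splits. For a real-valued $\varphi\in C^\infty(\bbR)$, the function $\varphi(\operatorname{Re}z)$ has real, absolutely summable Fourier coefficients $c_n$. So $\tilde\varphi=\sum c_ng^n$ is a $\bbK$-linear operator on $X$. The map $\varphi\mapsto\tilde\varphi$ is a unital homomorphism, and $\tilde\varphi$ is not compact if $\varphi(t_1)\ne0$ or $\varphi(t_2)\neq0$.

Write $1=\varphi_1+\varphi_2$, where $\varphi_i$ vanishes near $t_i$, and let $X_i$ be the closure of the range of $\tilde\varphi_i$. Since $X=X_1+X_2$, one of these two spaces, say $X_1$, is non-Hilbertian. Choose smooth real functions $\psi,\chi$ with $\psi(t_1)\ne0$, $\chi\psi=\psi$ and $\chi\varphi_1=0$. The closure $X_0$ of the range of $\tilde\psi$ is infinite-dimensional. The operator $\tilde\chi$ is the identity on $X_0$ and is zero on $X_1$. Thus $X$ splits, a contradiction.
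\end{proof}

We denote by $\dot T$ the class of an operator $T$ modulo the compact operators.

\begin{lemma}\label{frob}
Suppose that $X$ is non-Hilbertian and does not split. Then the real linear span $\mathcal D$ of $\{\dot g:g\in\Isom(X)\}$ is an algebra of dimension at most $4$.
\end{lemma}

\begin{proof}
It is enough to bound the dimension of the real span $\mathcal A$ of a group $\Gamma$ generated by finitely many of the classes $\dot g$. By Lemma~\ref{spectral}, $\gamma+\gamma^{-1}\in\bbR1$ for all $\gamma\in\Gamma$. Applying this to $\gamma$, $\gamma'$ and $\gamma\gamma'$, we see that $\gamma^{-1}$, $\gamma^2$ and $\gamma\gamma'+\gamma'\gamma$ are real linear combinations of $1,\gamma,\gamma'$. Hence $\mathcal A$ is spanned by $1$ and the ordered products of distinct generators, and so it is finite-dimensional.

Let $\mathcal A$ act on itself by left multiplication. Since $\Gamma$ is bounded, it preserves an inner product on $\mathcal A$, and the transpose of $\gamma\in\Gamma$ is then $\gamma^{-1}$. It follows that $a^{\mathsf T}\in\mathcal A$ and $a+a^{\mathsf T}\in\bbR1$ for every $a\in\mathcal A$. So for $a\ne0$ the symmetric element $a^{\mathsf T}a$ is a nonzero scalar. Thus $\mathcal A$ is a division algebra, and $\dim\mathcal A\le4$ by the theorem of Frobenius.
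\end{proof}

The conclusion of the next lemma is a form of Kalton's property $(M)$ \cite{K}.

\begin{lemma}\label{M}
Let $X$ be infinite-dimensional and convex transitive, and suppose that the real span $\mathcal D$ of $\{\dot g:g\in\Isom(X)\}$ is finite-dimensional. Then for every finite-dimensional $F\subset X$ and every $\e>0$ there is a finite-codimensional subspace $Y$ such that
\begin{equation}\label{eq:M}
\|x'+y\|\le(1+\e)\|x+y\|\qquad(x,x'\in F,\ \|x'\|\le\|x\|,\ y\in Y).
\end{equation}
\end{lemma}

\begin{proof}
Let $G=\Isom(X)$. The closure $\mathcal K$ of $\{\dot g:g\in G\}$ is a compact group. Give $\mathcal D$ an inner product which is invariant under left multiplication by $\mathcal K$ and for which $1$ is a unit vector. Choose operators $T_1=I,T_2,\dots,T_p$ whose classes form an orthonormal basis. For each $g\in G$ there is then a real orthogonal matrix $(\sigma_{ml}(g))$ such that the operators
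\begin{equation}\label{eq:cpt}
gT_l-\sum_{m=1}^p\sigma_{ml}(g)T_m\qquad(1\le l\le p)
\end{equation}
are compact.

Let $(y_\alpha)$ be a bounded family in $X$ which tends weakly to zero along an ultrafilter $\mathcal U$. For $x\in X$ and $k=\dot T\in\mathcal K$ put
\[
\Phi(x,k)=\lim_{\mathcal U}\|x+Ty_\alpha\|.
\]
This does not depend on the choice of $T$. The function $\Phi$ is convex and $1$-Lipschitz in $x$, it is Lipschitz in $k$ uniformly in $x$, and $\Phi(gx,\dot gk)=\Phi(x,k)$ for $g\in G$. We claim that $\Phi(x,1)$ is a nondecreasing function of $\|x\|$.

Let $M(x)=\max_k\Phi(x,k)$ and $m(x)=\int_{\mathcal K}\Phi(x,k)\,dk$, where $dk$ is the Haar probability measure. These functions are convex, continuous and $G$-invariant. By convex transitivity both are nondecreasing functions of $\|x\|$. If $M=m$, then $\Phi(x,\cdot)$ is constant and the claim follows.

To prove that $M=m$, fix $r,\delta>0$. Since $\Phi(gx,1)=\Phi(x,\dot g^{-1})$, there is a finite set $\Gamma\subset G$ such that each function $\Phi(\cdot,k)$ is uniformly within $\delta$ of $\Phi(g\,\cdot,1)$ for some $g\in\Gamma$. Given $n$, take a finite-codimensional subspace on which the operators \eqref{eq:cpt} with $g\in\Gamma$ have norm at most $1/n$. By Dvoretzky's theorem it contains vectors $e_1,\dots,e_n$ with
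\[
\|a\|_2\le\Big\|\sum_j a_je_j\Big\|\le2\|a\|_2\qquad(a\in\bbR^n).
\]
Let $\gamma_{lj}$ be independent standard real Gaussian variables, and put
\[
\xi=\sum_{l=1}^p\sum_{j=1}^n\gamma_{lj}T_le_j,\qquad x=\frac{r\xi}{\bbE\|\xi\|}.
\]
The linear map $(\gamma_{lj})\mapsto\xi$ has norm bounded independently of $n$, while $\bbE\|\xi\|\ge\bbE\|\sum_j\gamma_{1j}e_j\|\ge\sqrt n/2$. By the Gaussian Poincar\'e inequality, every real $1$-Lipschitz function of $x$ has variance $O(1/n)$.

For $g\in\Gamma$ the vector $\sum_{m,j}\big(\sum_l\sigma_{ml}(g)\gamma_{lj}\big)T_me_j$ has the same distribution as $\xi$, and its expected distance from $g\xi$ is at most $2p$. Hence $\bbE\Phi(gx,1)-\bbE\Phi(x,1)\to0$ as $n\to\infty$. For large $n$, some value of $x$ therefore satisfies
\[
\big|\|x\|-r\big|<\delta,\qquad|\Phi(gx,1)-\Phi(x,1)|<\delta\quad(g\in\Gamma).
\]
For this $x$ we have $M(x)-m(x)\le4\delta$. Since $r$ and $\delta$ are arbitrary, $M=m$, and the claim is proved.

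Suppose now that \eqref{eq:M} fails for every finite-codimensional $Y$. Choose $x_Y,x'_Y,y_Y$ which witness this, with $\|x_Y\|+\|y_Y\|=1$. Direct the subspaces $Y$ by reverse inclusion, and let $\mathcal U$ be an ultrafilter containing the tails. Along $\mathcal U$ we have $y_Y\to0$ weakly, and $x_Y\to x$, $x'_Y\to x'$ in norm, where $\|x'\|\le\|x\|$. Then $\Phi(x',1)\ge(1+\e)\Phi(x,1)$ and $\Phi(x,1)\ge\max(\|x\|,1-2\|x\|)>0$. This contradicts the claim.
\end{proof}

\begin{theorem}\label{split}
Every non-Hilbertian convex transitive Banach space splits.
\end{theorem}

\begin{proof}
Suppose that $X$ is such a space and does not split. By Lemma~\ref{frob} we may apply Lemma~\ref{M}. Every finite-codimensional subspace of $X$ is non-Hilbertian. So we can choose finite-dimensional subspaces $E_k$ with $d(E_k)\ge k$, where $E_k$ lies in the subspace given by Lemma~\ref{M} for $F=E_1+\dots+E_{k-1}$ and $\e_k=2^{-k}$.

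Let $x_j\in E_j$ and $\theta_j=\pm1$, and put $s_k=\sum_{j\le k}x_j$ and $s'_k=\sum_{j\le k}\theta_jx_j$. From \eqref{eq:M} with $x=s_{k-1}$ and $x'=-x$ we get $\|s_{k-1}\|\le(1+\e_k)\|s_k\|$. If $\|s'_{k-1}\|\le C\|s_{k-1}\|$ with $C\ge1$, then by \eqref{eq:M} again
\[
\|s'_k\|=\|\theta_ks'_{k-1}+x_k\|\le(1+\e_k)\|Cs_{k-1}+x_k\|\le(1+\e_k)^2C\|s_k\|.
\]
Hence $(E_k)$ is an unconditional decomposition of its closed span. The closed spans of $(E_{2k})$ and $(E_{2k-1})$ show that $X$ splits, a contradiction.
\end{proof}

\begin{cor}\label{HI}
No real or complex hereditarily indecomposable space admits an equivalent convex transitive norm.
\end{cor}

\begin{rem}
For almost transitive norms, Lemma~\ref{M} can be replaced by a result of Wu \cite[Corollary 6.2]{Wu}, by which $g\mapsto\dot g$ is bi-Lipschitz on $\Isom(X)$ unless $X$ is a Hilbert space. Together with Lemma~\ref{frob} it would make every orbit relatively compact.
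\end{rem}

\section{Spaces with an unconditional basis}\label{sec:unc}

We begin with two finite-dimensional lemmas. For $k\ge1$ let $\lambda_k=3+1/k$, and consider the following vectors and functionals on $\bbK^2$:
\begin{gather*}
\kappa_0^k=(0,-1),\quad\kappa^k_1=(1,0),\quad\kappa^k_2=(1,-1),\quad\kappa^k_3=(\lambda_k,-1),\\
\varphi^k_a(\xi)=\det(\kappa^k_a,\xi).
\end{gather*}
In this section the indices $a,b$ range over $\{0,1,2,3\}$. We have $\varphi_a^k(\kappa_a^k)=0$ and $|\varphi_b^k(\kappa_a^k)|\le4$. The four lines $\ker\varphi_a^k$, taken in all possible orders, have the cross ratios
\[
\lambda_k,\quad \frac1{\lambda_k},\quad1-\lambda_k,\quad\frac1{1-\lambda_k},\quad\frac{\lambda_k}{\lambda_k-1},\quad\frac{\lambda_k-1}{\lambda_k},
\]
and only the first of these lies in $[3,4]$. We write $|\cdot|$ for the Euclidean norm and $y\otimes\varphi$ for the operator $\xi\mapsto\varphi(\xi)y$.

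\begin{lemma}\label{cross}
For every $k$ there is $C_k\ge1$ with the following property. If $m\ne k$ and $A$ is an operator on $\bbK^2$, then there are $y_0,\dots,y_3\in\bbK^2$ such that
\[
A=\sum_ay_a\otimes\varphi_a^k\qquad\text{and}\qquad|\varphi^m_b(y_a)|\le C_k|\varphi_b^m(A\kappa_a^k)|\quad\text{for all }a,b.
\]
\end{lemma}

\begin{proof}
We omit the superscript $k$. The closure $\Lambda$ of $\{\lambda_m:m\ne k\}$ is a compact subset of $[3,4]\setminus\{\lambda_k\}$. For $\lambda'\in\Lambda$ let $\varphi'_b$ be the functionals defined as above with the parameter $\lambda'$, and let $\delta(x)=\min_b|\varphi'_b(x)|$. These functionals have norm between $1$ and $5$. We prove the lemma with $\varphi'_b$ in place of $\varphi^m_b$. By homogeneity and a passage to the limit, we may assume that $A$ is invertible and $\|A\|=1$. Then $|\det A|$ is the smaller singular value of $A$.

We claim that there is $c>0$, independent of $A$ and $\lambda'$, such that
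\begin{equation}\label{eq:cross}
|A\kappa_a|\ge c\quad\text{and}\quad\delta(A\kappa_a)\ge c|\det A|\qquad\text{for some }a.
\end{equation}
Suppose that \eqref{eq:cross} fails with $c=1/n$ for $A_n$ and $\lambda'_n$, and let $\varphi'_{b,n}$ and $\delta_n$ correspond to $\lambda'_n$. We may assume that $A_n\to A$ and $\lambda'_n\to\lambda'$. For every $a$ with $A\kappa_a\ne0$ we have $\delta_n(A_n\kappa_a)=o(|\det A_n|)$, and in particular $\delta(A\kappa_a)=0$.

If the limit $A$ is invertible, it maps the four lines $\ker\varphi_a$ onto the four lines $\ker\varphi'_b$. Comparing cross ratios gives $\lambda'=\lambda_k$, which is false. So $A$ has rank one. Then $A\kappa_a\ne0$ for at least three indices $a$, and the range of $A$ is $\ker\varphi'_b$ for exactly one $b$. For these $a$ and for large $n$,
\[
|\varphi'_{b,n}(A_n\kappa_a)|=\delta_n(A_n\kappa_a)=o(|\det A_n|).
\]
These vectors $\kappa_a$ span $\bbK^2$, so the functional $\varphi'_{b,n}\circ A_n$ has norm $o(|\det A_n|)$. But its norm is at least $|\det A_n|$. This proves the claim.

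Fix $a$ as in \eqref{eq:cross} and put $x=A\kappa_a$. Choose $y$ with $\det(x,y)=\det A$ and $|y|=|\det A|/|x|$. Then $|y|\le c^{-2}\delta(x)$, so
\begin{equation}\label{eq:y}
|\varphi'_b(y)|\le5c^{-2}|\varphi'_b(A\kappa_a)|\qquad\text{for all }b.
\end{equation}
The vector $\eta=A^{-1}y$ satisfies $|\eta|\le1/c$ and $\varphi_a(\eta)=\det(\kappa_a,\eta)=1$. Hence $I-2\eta\otimes\varphi_a$ has trace zero. The operators $\kappa_e\otimes\varphi_e$, $e=0,1,2$, form a basis of the operators with trace zero. Therefore
\[
I=2\eta\otimes\varphi_a+\sum_{e=0}^2\beta_e\,\kappa_e\otimes\varphi_e,
\]
where the $\beta_e$ are bounded in terms of $c$. Multiplying on the left by $A$ gives $A=2y\otimes\varphi_a+\sum_e\beta_e\,A\kappa_e\otimes\varphi_e$. By \eqref{eq:y} this representation has the required form.
\end{proof}

Let $I$ be a finite set. By a \emph{lattice norm} on $\bbK^I$ we mean a norm for which the unit vector basis is normalized and $1$-unconditional. Given two lattice norms $u,v$ and $D\subset I$, let $r(D)$ be the least $r\ge0$ such that $u(x)\le rv(x)$ for all $x$ supported in $D$. Then $r(\emptyset)=0$, $r(\{i\})=1$, and
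\begin{equation}\label{eq:subadd}
r(D\cup D')\le r(D)+r(D').
\end{equation}
For $t\ge1$ define four norms on $\bbK^I$ by
\[
N_a(x)=\inf\{t^{-a}u(y)+t^av(z):x=y+z\}.
\]

\begin{lemma}\label{pure}
If $r(D)\ge t^6$, then for each $a$ there is $x\ne0$, supported in $D$, such that $N_b(x)\le(4/t)N_a(x)$ for all $b\ne a$.
\end{lemma}

\begin{proof}
Let $s=t^{2a}$, and let $D'$ be a minimal subset of $D$ with $r:=r(D')\ge s$. By \eqref{eq:subadd}, $r\le s+1\le2s$. Choose $x$ supported in $D'$ with $v(x)=1$ and $u(x)=r$. If $x=y+z$, then restricting $y$ and $z$ to $D'$ gives
\[
s\le u(x)\le u(y)+rv(z)\le2\big(u(y)+sv(z)\big).
\]
Thus $N_a(x)\ge t^a/2$. On the other hand $N_b(x)\le t^bv(x)\le t^{a-1}$ for $b<a$, and $N_b(x)\le t^{-b}u(x)\le2t^{a-1}$ for $b>a$.
\end{proof}

Now let $Y$ be a space with a $1$-unconditional basis. Any $n$ unit vectors $y_1,\dots,y_n$ with finite disjoint supports define a lattice norm $x\mapsto\|\sum x_iy_i\|$ on $\bbK^n$. Let $\mathcal L_{n,N}$ be the closure of the set of those norms which arise from vectors supported in $[N,\infty)$, and let $\mathcal L_n=\bigcap_N\mathcal L_{n,N}$. The set of all lattice norms on $\bbK^n$ is compact. So $\mathcal L_n$ is nonempty, and for large $N$ each member of $\mathcal L_{n,N}$ is within a factor $2$ of a member of $\mathcal L_n$.

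\begin{prop}\label{rigid}
Let $Y$ be a super-reflexive space with a $1$-unconditional basis. Suppose that there is no constant $M$ such that $u\le Mv$ for all $n$ and all $u,v\in\mathcal L_n$. Then $Y$ has a subquotient which admits no equivalent convex transitive norm.
\end{prop}

\begin{proof}
Put $t_k=kC_k$. Choose $n_k$ and $u_k,v_k\in\mathcal L_{n_k}$ so that the inequality $u_k\le4t_k^6v_k$ fails. We regard $u_k,v_k$ as norms on $\bbK^{I_k}$, where the sets $I_k$ are disjoint, and we let $I=\bigcup I_k$. For $i\in I_k$ we write $k(i)=k$.

Choose unit vectors $e_i^a,f_i^a\in Y$ ($i\in I$, $0\le a\le3$), all disjointly supported, so that for all $k$ and $a$ the families $(e_i^a)_{i\in I_k}$ and $(f_i^a)_{i\in I_k}$ define norms within a factor $2$ of $u_k$ and $v_k$, respectively. Let $L_a$ be the completion of the finitely supported elements of $\bbK^I$ under the norm
\[
\|x\|_a=\inf\Big\{\Big\|\sum_it_{k(i)}^{-a}y_ie_i^a\Big\|+\Big\|\sum_it_{k(i)}^{a}z_if_i^a\Big\|:x=y+z\Big\},
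\]
where $y$ and $z$ are finitely supported. The unit vector basis of $L_a$ is $1$-unconditional, and $L_a$ is a quotient of the closed span of $\{e_i^a,f_i^a:i\in I\}$. On $\bbK^{I_k}$ the norm $\|\cdot\|_a$ is within a factor $2$ of the norm $N_a$ formed from $u_k,v_k,t_k$.

Let $Z$ be the completion of the finitely supported families $\xi=(\xi_i)_{i\in I}$, $\xi_i\in\bbK^2$, under the norm
\[
\|\xi\|=\max_a\big\|\big(\varphi_a^{k(i)}(\xi_i)\big)_{i\in I}\big\|_a.
\]
It is a subspace of $L_0\oplus\dots\oplus L_3$, and hence a reflexive subquotient of $Y$. Its two-dimensional coordinate spaces form a $1$-unconditional decomposition. Let $P_k$ be the coordinate projection onto the space $Z_k$ of families supported in $I_k$.

Write $\eta\prec\xi$ if $|\varphi_b^{k(j)}(\eta_j)|\le|\varphi_b^{k(j)}(\xi_j)|$ for all $j\in I$ and all $b$. If $\xi\in Z$ and $\eta\prec\xi$, then $\eta\in Z$. The lattices $L_b$ are super-reflexive, so they have finite cotype. By Maurey's inequality \cite[Theorem 1.d.6 and Corollary 1.f.9]{LT2}, Rademacher averages in $L_b$ are equivalent to the norms of the corresponding square functions. Hence there is a constant $B$ such that
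\begin{equation}\label{eq:maurey}
\bbE\Big\|\sum_i\e_i\eta^i\Big\|\le B\,\bbE\Big\|\sum_i\e_i\xi^i\Big\|
\end{equation}
for all finite families with $\eta^i\prec\xi^i$ in $Z$. Here the $\e_i$ are independent random signs.

We claim that if $R:Z_k\to Z$ and $S:Z\to Z_k$ are operators such that $P_kR=0$ and $SR$ is the identity, then
\begin{equation}\label{eq:claim}
k\le128B\|R\|\|S\|.
\end{equation}
For $i\in I_k$ let $R_i:\bbK^2\to Z$ be the restriction of $R$ to the $i$th coordinate space, and let $S_i:Z\to\bbK^2$ be the $i$th coordinate of $S$. The coordinates of $R_i$ in $I_k$ vanish. Applying Lemma~\ref{cross} to each of its other coordinates, we obtain $\eta^{a,i}\in Z$ with
\[
R_i=\sum_a\eta^{a,i}\otimes\varphi_a^k,\qquad\eta^{a,i}\prec C_kR_i\kappa_a^k.
\]
Since $S_iR_i$ is the identity of $\bbK^2$, taking traces gives $\sum_a\varphi_a^k(S_i\eta^{a,i})=2$. So $I_k$ is the union of the four sets
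\[
D_a=\{i\in I_k:|\varphi_a^k(S_i\eta^{a,i})|\ge1/2\}.
\]
By \eqref{eq:subadd}, one of them has $r(D_a)\ge t_k^6$. We fix this $a$. By Lemma~\ref{pure} there is $x\ne0$, supported in $D_a$, with
\begin{equation}\label{eq:pure}
\|x\|_b\le\frac{16}{t_k}\|x\|_a\qquad(b\ne a).
\end{equation}
Let $\zeta=\sum_i\e_ix_i\eta^{a,i}$. For $j\in I_k$ we have $\bbE[\e_j\varphi_a^k(S_j\zeta)]=x_j\varphi_a^k(S_j\eta^{a,j})$. By unconditionality, Jensen's inequality and \eqref{eq:maurey},
\[
\tfrac12\|x\|_a\le\bbE\big\|\big(\varphi_a^k(S_j\zeta)\big)_{j\in I_k}\big\|_a\le\|S\|\,\bbE\|\zeta\|\le BC_k\|S\|\,\bbE\Big\|\sum_i\e_ix_iR_i\kappa_a^k\Big\|.
\]
The last vector is the image under $R$ of the family $(\e_ix_i\kappa_a^k)_{i\in I_k}$. Since $\varphi_a^k(\kappa_a^k)=0$, this family has norm at most $4\max_{b\ne a}\|x\|_b$. By \eqref{eq:pure} we get $t_k\le128BC_k\|R\|\|S\|$, which is \eqref{eq:claim}.

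Suppose that $Z$ admits an equivalent convex transitive norm, and let $K$ be as in Lemma~\ref{escape}. For each $k$ there is $g$ with $\|g\|,\|g^{-1}\|\le K$ and $\|P_kg|_{Z_k}\|<1/(2K)$. Put $R=(g-P_kg)|_{Z_k}$. The operator $U=P_kg^{-1}R$ on $Z_k$ is within $1/2$ of the identity, so we may put $S=U^{-1}P_kg^{-1}$. Then $P_kR=0$, $SR$ is the identity, and $\|R\|\|S\|\le2K^2$. For large $k$ this contradicts \eqref{eq:claim}.
\end{proof}

\begin{theorem}\label{unc}
Let $Y$ be an infinite-dimensional space with an unconditional basis. If every subquotient of $Y$ admits an equivalent convex transitive norm, then $Y$ is isomorphic to $\ell_2$.
\end{theorem}

\begin{proof}
We may assume that the basis is $1$-unconditional. By Theorem~\ref{known}, $Y$ contains neither $c_0$ nor $\ell_1$, so it is reflexive by James' theorem \cite[Theorem 1.c.12]{LT1}. By Theorem~\ref{known} again, $Y$ is super-reflexive and has an equivalent almost transitive norm $|\!|\!|\cdot|\!|\!|$. By Proposition~\ref{rigid} there is $M$ such that $u\le Mv$ for all $n$ and all $u,v\in\mathcal L_n$.

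Let $x\in\bbK^n$ have nonzero coordinates. By \cite[Theorem 2.3 and Remark 2.7]{DR}, for every $N$ there are successive finitely supported vectors $y_1,\dots,y_n$, supported in $[N,\infty)$, such that $|\!|\!|y_i|\!|\!|=1$ and $|\!|\!|\sum x_iy_i|\!|\!|$ is within a factor $2$ of $|x|$. Normalizing these vectors in the original norm and letting $N\to\infty$, we find $u\in\mathcal L_n$ for which $u(x)$ is within a factor $C$ of $|x|$. Here $C$ depends only on the two norms on $Y$. Hence every member of $\mathcal L_n$ is within a factor $CM$ of the Euclidean norm. Thus for every $n$ there is $N$ such that $d(E)\le(2CM)^2$ whenever $E$ is spanned by at most $n$ vectors with finite disjoint supports in $[N,\infty)$.

It follows by a standard argument that $Y$ is asymptotically Hilbertian. Indeed, let $F$ be an $m$-dimensional subspace supported in $[N,\infty)$. After a small perturbation we may assume that it consists of finitely supported vectors. Let $z_1,\dots,z_m$ be an Auerbach basis of $F$, and let $w$ be the sum of their coordinatewise moduli. Split the support of $w$ into at most $n=n(m)$ sets, on each of which every ratio $z_l/w$ varies by at most $1/(10m^2)$. Each $z_l$ is within $1/(10m)$ of the span $E$ of the restrictions of $w$ to these sets. So $d(F)\le2d(E)$, which is at most $2(2CM)^2$ if $N$ is large enough in terms of $m$.

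Corollary~\ref{wu} now shows that $Y$ is Hilbertian.
\end{proof}

\section{Asymptotically Hilbertian subquotients}\label{sec:l2}

The norm in the next lemma is a discrete form of the Lions-Peetre $J$-method \cite{BL}, applied to a space $E$ and a Euclidean space. Part (a) says that every vector has a representation which is very small on the side of $E$. This will let us place copies of $E$ in a Banach space without knowing how they interact.

\begin{lemma}\label{interp}
Let $k\ge1$, and let $E$ be a finite-dimensional space with $d(E)=\lambda^k$, where $\lambda\ge5^k$. Then there are a finite-dimensional Hilbert space $H$, a linear surjection $q:H\to E$ and an operator $T:H\to\ell_\infty^{k+2}(E)$ such that the norm
\[
\nu(y)=\min\{\max(\|h\|,\|Th\|):qh=y\}
\]
has the following properties.
\begin{enumerate}
\item[(a)] Every $y\in E$ is of the form $qh$ with $\|h\|\le3\nu(y)$ and $\|Th\|\le2\nu(y)/\lambda$.
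\item[(b)] Every subspace $F$ of $(E,\nu)$ of dimension at most $k$ satisfies $d(F)\le8$.
\item[(c)] $d(E,\nu)\ge2^{k-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\lambda^k$, and let $|\cdot|$ be a Euclidean norm on $E$ with $|y|\le\|y\|\le d|y|$. For $h=(y_0,\dots,y_{k+1})\in H:=E^{k+2}$ put
\[
\|h\|^2=\sum_j4^j|y_j|^2,\qquad qh=\sum_jy_j,\qquad Th=(\lambda^{-j}y_j)_{j=0}^{k+1}.
\]

(a) Let $h$ attain the minimum in the definition of $\nu(y)$, and let
\[
h'=(0,y_0,\dots,y_k)+(0,\dots,0,y_{k+1}).
\]
Then $qh'=y$, $\|h'\|\le3\|h\|$, and
\[
\|Th'\|\le\lambda^{-1}\|Th\|+\lambda^{-k-1}d|y_{k+1}|\le\lambda^{-1}(\|Th\|+\|h\|).
\]

(b) Take a $\frac12$-net in the unit sphere of $F$ with at most $5^{2k}$ points. Lift each point as in (a), and let $H_0$ be the span of the lifts. Then $F\subset qH_0$. By John's theorem there is a Euclidean norm $p$ on $TH_0$ with $\|\cdot\|\le p\le5^k\|\cdot\|$. Let $\nu_0$ be the quotient norm on $qH_0$ of the norm $(\|h\|^2+p(Th)^2)^{1/2}$ on $H_0$. It is Euclidean, and $\nu\le\nu_0$. On the net we have $\nu_0\le(3^2+2^2)^{1/2}<4$. Hence $\nu_0\le8\nu$ on $F$.

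(c) Consider the nonempty compact sets
\[
A_-=\{y:|y|=1,\ \|y\|=1\},\qquad A_+=\{y:|y|=1,\ \|y\|=d\}.
\]
There are probability measures $\mu_\pm$ on $A_\pm$ such that $\int\beta\,d\mu_+=\int\beta\,d\mu_-$ for every Hermitian quadratic form $\beta$. This is the standard optimality condition for a distance ellipsoid, and we recall the argument. If there were no such measures, separation would give $\beta$ with $\min_{A_+}\beta>\max_{A_-}\beta$. Subtracting a multiple of $|\cdot|^2$, we could assume that $\beta>0$ on $A_+$ and $\beta<0$ on $A_-$. For small $s>0$ the Euclidean norm $|y|_s=(|y|^2+s\beta(y))^{1/2}$ would then satisfy $|y|_s<\|y\|<d|y|_s$ for all $y\ne0$, contrary to $d=d(E)$.

Applying this to the square of an arbitrary Euclidean norm, we get
\[
d(E,\nu)\ge\min_{A_+}\nu\Big/\max_{A_-}\nu.
\]
The choice $h=(y,0,\dots,0)$ shows that $\nu\le1$ on $A_-$. Let $y\in A_+$, and let $h=(y_j)$ attain $\nu(y)$. Then $\|y_j\|\le\lambda^j\nu(y)$ and $\|y_j\|\le2^{-j}d\,\nu(y)$. We use the first bound for $j<k$ and the second for $j\ge k$, and obtain
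\[
d=\|y\|\le(2\lambda^{k-1}+2^{1-k}d)\,\nu(y)\le2^{2-k}d\,\nu(y).
\]
So $\nu\ge2^{k-2}$ on $A_+$, which proves (c).
\end{proof}

\begin{theorem}\label{asH}
If $W$ is not Hilbertian, then $\ell_2\oplus W$ has a separable subquotient which is asymptotically Hilbertian and not Hilbertian.
\end{theorem}

\begin{proof}
We may assume that $W$ is separable. If $W$ is asymptotically Hilbertian there is nothing to prove, so suppose that it is not. Then for every $C$ there is $m$ such that each finite-codimensional subspace of $W$ has an $m$-dimensional subspace at distance more than $C$ from Euclidean space. By compactness of the Banach-Mazur compactum, there is a single space $E$ with $d(E)\ge C$ which embeds with distortion at most $2$ in every finite-codimensional subspace of $W$.

For each $k$ choose such a space $E_k$ with $d(E_k)=\lambda_k^k$, where $s_k:=\sqrt{\lambda_k}\ge5^k$. Let $H_k,q_k,T_k,\nu_k$ be given by Lemma~\ref{interp}, and put
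\[
Z=\Big(\sum_{k=1}^\infty\oplus(E_k,\nu_k)\Big)_2.
\]
By (c), $Z$ is not Hilbertian. An $m$-dimensional subspace $F$ of the sum over $k\ge m$ is contained in the $\ell_2$-sum of its coordinate projections, so $d(F)\le8$ by (b). Thus $Z$ is asymptotically Hilbertian. It remains to show that $Z$ is a subquotient of $\ell_2\oplus W$.

By Mazur's method we can choose, one after another, embeddings $J_{kj}:E_k\to W$, $0\le j\le k+1$, with $\|y\|\le\|J_{kj}y\|\le2\|y\|$, whose ranges form a decomposition of their closed span with coordinate projections of norm at most $4$. Define $J_k:\ell_\infty^{k+2}(E_k)\to W$ by $J_k((y_j)_j)=\sum_jJ_{kj}y_j$. Then for all finite sums
\begin{equation}\label{eq:J}
\frac14\max_k\|w_k\|\le\Big\|\sum_kJ_kw_k\Big\|\le\sum_k2(k+2)\|w_k\|.
\end{equation}
Identify $\ell_2$ with $(\sum\oplus H_k)_2$, and give $\ell_2\oplus W$ the maximum norm. Let $V$ be the closure of the space of vectors
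\[
\tilde h=\Big(h,\ \sum_ks_kJ_kT_kh_k\Big),
\]
where $h=(h_k)$ is finitely supported, and put $Q\tilde h=(q_kh_k)_k\in Z$.

If $\|\tilde h\|\le1$, then $\|T_kh_k\|\le4/s_k$ by \eqref{eq:J}. Hence $\nu_k(q_kh_k)\le\|h_k\|+4/s_k$, and $\|Q\tilde h\|\le1+\sum_k4/s_k\le2$. So $Q$ extends to a bounded operator from $V$ to $Z$.

Conversely, let $z=(z_k)\in Z$ be finitely supported with $\|z\|\le1$. Lift each $z_k$ to $h_k$ as in (a). Then $Q\tilde h=z$ and $\|h\|\le3$, and by \eqref{eq:J}
\[
\Big\|\sum_ks_kJ_kT_kh_k\Big\|\le\sum_k2(k+2)s_k\cdot\frac2{\lambda_k}\le4\sum_{k=1}^\infty\frac{k+2}{5^k}<4.
\]
Thus the closure of $Q(4B_V)$ contains the unit ball of $Z$, and $Q$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear. Suppose that $X$ satisfies (iv) and is not Hilbertian. Passing to a subspace, we may assume that $X$ is separable. Then every subquotient of $X$, including $X$ itself, admits an equivalent convex transitive norm.

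By Theorem~\ref{split}, $X$ contains a direct sum $X_0\oplus X_1$ with $X_0$ infinite-dimensional and $X_1$ non-Hilbertian. By Gowers' dichotomy \cite{G}, $X_0$ has an infinite-dimensional subspace $Y$ which is hereditarily indecomposable or has an unconditional basis. Corollary~\ref{HI} excludes the first case. So $Y$ is isomorphic to $\ell_2$ by Theorem~\ref{unc}.

Hence $X$ contains a copy of $\ell_2\oplus X_1$. By Theorem~\ref{asH}, $X$ has an asymptotically Hilbertian subquotient which is not Hilbertian. This contradicts Corollary~\ref{wu}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Banach}
{\sc S.~Banach}, {\em Th\'eorie des op\'erations lin\'eaires}, Warsaw, 1932.

\bibitem{BGRP99}
{\sc J.~Becerra Guerrero and A.~Rodr\'iguez-Palacios}, {\em The geometry of convex transitive Banach spaces}, Bull. London Math. Soc., 31 (1999), pp.~323--331.

\bibitem{BGRP02}
{\sc J.~Becerra Guerrero and A.~Rodr\'iguez-Palacios}, {\em Transitivity of the norm on Banach spaces}, Extracta Math., 17 (2002), pp.~1--58.

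\bibitem{BL}
{\sc J.~Bergh and J.~L\"ofstr\"om}, {\em Interpolation spaces}, Springer-Verlag, Berlin, 1976.

\bibitem{CS98}
{\sc F.~Cabello S\'anchez}, {\em Maximal symmetric norms on Banach spaces}, Math. Proc. R. Ir. Acad., 98A (1998), pp.~121--130.

\bibitem{CFR}
{\sc F.~Cabello S\'anchez, V.~Ferenczi, and B.~Randrianantoanina}, {\em On Mazur rotations problem and its multidimensional versions}, S\~ao Paulo J. Math. Sci., 16 (2022), pp.~406--458.

\bibitem{dLG}
{\sc K.~de Leeuw and I.~Glicksberg}, {\em Applications of almost periodic compactifications}, Acta Math., 105 (1961), pp.~63--97.

\bibitem{DGZ}
{\sc R.~Deville, G.~Godefroy, and V.~Zizler}, {\em Smoothness and renormings in Banach spaces}, Longman Scientific \& Technical, Harlow, 1993.

\bibitem{DR}
{\sc S.~J. Dilworth and B.~Randrianantoanina}, {\em On an isomorphic Banach-Mazur rotation problem and maximal norms in Banach spaces}, J. Funct. Anal., 268 (2015), pp.~1587--1611; arXiv:1310.7139.

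\bibitem{FR}
{\sc V.~Ferenczi and C.~Rosendal}, {\em On isometry groups and maximal symmetry}, Duke Math. J., 162 (2013), pp.~1771--1831.

\bibitem{G}
{\sc W.~T. Gowers}, {\em A new dichotomy for Banach spaces}, Geom. Funct. Anal., 6 (1996), pp.~1083--1093.

\bibitem{JLS}
{\sc W.~B. Johnson, J.~Lindenstrauss, and G.~Schechtman}, {\em On the relation between several notions of unconditional structure}, Israel J. Math., 37 (1980), pp.~120--129.

\bibitem{K}
{\sc N.~J. Kalton}, {\em $M$-ideals of compact operators}, Illinois J. Math., 37 (1993), pp.~147--169.

\bibitem{KT}
{\sc R.~A. Komorowski and N.~Tomczak-Jaegermann}, {\em Banach spaces without local unconditional structure}, Israel J. Math., 89 (1995), pp.~205--226; erratum, 105 (1998), pp.~85--92.

\bibitem{LT1}
{\sc J.~Lindenstrauss and L.~Tzafriri}, {\em Classical Banach spaces I}, Springer-Verlag, Berlin, 1977.

\bibitem{LT2}
{\sc J.~Lindenstrauss and L.~Tzafriri}, {\em Classical Banach spaces II}, Springer-Verlag, Berlin, 1979.

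\bibitem{L79}
{\sc W.~Lusky}, {\em A note on rotations in separable Banach spaces}, Studia Math., 65 (1979), pp.~239--242.

\bibitem{MT}
{\sc P.~Mankiewicz and N.~Tomczak-Jaegermann}, {\em Schauder bases in quotients of subspaces of $\ell_2(X)$}, Amer. J. Math., 116 (1994), pp.~1341--1363.

\bibitem{P}
{\sc G.~Pisier}, {\em The volume of convex bodies and Banach space geometry}, Cambridge University Press, Cambridge, 1989.

\bibitem{RR}
{\sc F.~R\"abiger and W.~J. Ricker}, {\em $C_0$-groups and $C_0$-semigroups of linear operators on hereditarily indecomposable Banach spaces}, Arch. Math. (Basel), 66 (1996), pp.~60--70.

\bibitem{R}
{\sc W.~Rudin}, {\em Fourier analysis on groups}, Interscience, New York, 1962.

\bibitem{Wu}
{\sc J.~Wu}, {\em Finite-codimensional geometry and nonlinear rigidity in Banach spaces}, preprint, arXiv:2612.43981.

\end{thebibliography}

\end{document}
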